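\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathcal{H}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Reconstruction of Lipschitz conductivities\\ from boundary measurements by least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a Lipschitz conductivity $\gamma$ in a bounded Lipschitz domain of $\R^n$, $n\ge3$, can be reconstructed from the Dirichlet-to-Neumann map $\Lambda_\gamma$. This contains the theorem of Garc\'ia and Zhang for conductivities that are $C^1$ or have small $|\nabla\log\gamma|$. An orthogonal projection replaces Nachman's boundary integral equation. The estimate that justifies the replacement, due to Caro and Rogers, is deduced in a few lines from the classical $L^2$ Carleman inequality.

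\medskip
\noindent\textbf{Mathematics Subject Classification:} 35R30.

\noindent\textbf{Keywords:} Calder\'on problem, Dirichlet-to-Neumann map, least squares, Carleman estimate, Bourgain space.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $\Omega\subset\R^n$, $n\ge3$, is a bounded domain with Lipschitz boundary, and the conductivity $\gamma$ is a real function on $\Omega$ lying between two positive constants. A voltage $f\in H^{1/2}(\partial\Omega)$ produces the potential $u_f\in H^1(\Omega)$ with
\[
\divergence(\gamma\nabla u_f)=0\quad\text{in }\Omega,\qquad u_f|_{\partial\Omega}=f.
\]
The resulting current is recorded by the Dirichlet-to-Neumann map,
\[
\langle\Lambda_\gamma f,\phi|_{\partial\Omega}\rangle=\int_\Omega\gamma\nabla u_f\cdot\nabla\phi\,dx,\qquad \phi\in H^1(\Omega).
\]
Functions are complex valued and $\langle\cdot,\cdot\rangle$ is always bilinear. Calder\'on's problem is to decide whether $\Lambda_\gamma$ determines $\gamma$, and to compute $\gamma$ if it does.

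At the boundary the problem was solved by Kohn and Vogelius \cite{KV} in the smooth case, and by Alessandrini \cite{Al} and Brown \cite{Br2} for rough conductivities and domains. In the interior, Sylvester and Uhlmann \cite{SU} obtained uniqueness for smooth $\gamma$ by means of complex geometrical optics (CGO) solutions, and Brown \cite{Br1} lowered the regularity to $\frac32+\varepsilon$ derivatives. Haberman and Tataru \cite{HT} introduced Bourgain-type spaces and an average over the complex frequency, and reached $C^1$ conductivities as well as Lipschitz ones with $|\nabla\log\gamma|$ small. Caro and Rogers \cite{CR} removed the smallness condition; another approach to this case is proposed in \cite{De}. Uniqueness in $W^{1,n}$ is due to Haberman \cite{Ha} for $n=3,4$. Recent preprints of Chen, Jiang, Liu and Tao \cite{CJLT1,CJLT2} extend it to all dimensions and to $W^{1,2}$, by comparing two conductivities through averaged trace norms.

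Reconstruction began with Nachman \cite{Na1} and Novikov \cite{No}. Garc\'ia and Zhang \cite{GZ} carried it out under the hypotheses of \cite{HT}, Tarikere \cite{Ta} in a Sobolev class, and Caro, Garc\'ia-Ferrero and Rogers \cite{CGR} for all Lipschitz conductivities.

These reconstructions share one plan. The function $v=\gamma^{1/2}u$ solves $(-\Delta+q)v=0$ with $q=\gamma^{-1/2}\Delta\gamma^{1/2}$, and $\hat q$ is read off from solutions close to $e^{x\cdot\rho}$, where $\rho\cdot\rho=0$ and $|\rho|$ is large. One such solution is singled out by Faddeev's Green function. Its trace is then shown to satisfy a boundary integral equation, and this equation is shown to be uniquely solvable by the Fredholm alternative. In \cite{GZ} the plan also calls for layer potentials on Lipschitz surfaces, the boundary values of $\nabla\gamma$, and the estimates of \cite{HT}. The proof in \cite{CGR}, which is the closest earlier work, avoids the extension of $\gamma$ and the boundary values of $\nabla\gamma$. It keeps the integral equation, and builds a two-parameter family of norms in which Faddeev's operator composed with $q$ is a contraction.

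Our starting point is that no particular solution has to be identified. Extend $\gamma$ so that it equals $1$ on a spherical shell $D$ surrounding $\Omega$. The data determine the restrictions to $D$ of all solutions in the ball, and we take the best approximation to $e^{x\cdot\rho}$ by these restrictions:
\begin{equation}\label{eq:ls}
u_\rho\quad\text{minimizes}\quad\|e^{-x\cdot\rho}u-1\|_{L^2(D)}.
\end{equation}
An a priori estimate shows that some solution is close to $e^{x\cdot\rho}$ on $D$. The same estimate shows that every solution which is close on $D$ is also close inside. Hence $u_\rho$ serves as well as Faddeev's solution does.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded Lipschitz domain and let $\gamma\in Lip(\Omega)$ satisfy $\gamma\ge C_0>0$. Then $\gamma$ is reconstructed from $\Lambda_\gamma$ by the following steps, which use only $\Omega$ and $\Lambda_\gamma$.
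\begin{enumerate}
\item[(i)] Find $\gamma|_{\partial\Omega}$ from \eqref{eq:boundary}, and extend $\gamma$ by \eqref{eq:extension}.
\item[(ii)] Find the projection $\Pi$ from Theorem \ref{thm:shell}, and $u_\rho$ from the series \eqref{eq:series}.
\item[(iii)] Find $\hat q$ from \eqref{eq:formula}, and solve the linear problem \eqref{eq:final} for $\gamma^{1/2}$.
\end{enumerate}
\end{theorem}

On a Lipschitz domain $C^1(\bar\Omega)\subset Lip(\Omega)$, so both cases of the main theorem of \cite{GZ} are included. Reconstruction in this generality is the result of \cite{CGR}; our contribution is the procedure and its proof. The proof has no Green function, layer potential or Fredholm theory, and it quotes no result on inverse problems. It relies only on Plancherel's theorem, the Hahn--Banach theorem and the $H^1$ theory of the Dirichlet problem.

Several ideas are borrowed. The weak form of $q$ is from \cite{Br1}. The spaces $X^{\pm1/2}_\rho$ and the averaging are from \cite{HT}, and Lemma \ref{lem:average} is a form of their averaged estimate. Lemma \ref{lem:carleman} is the usual convexification argument, as in \cite{KSU,CR}. The statement of Lemma \ref{lem:apriori}, the large parameter in the norm, and the existence proof by duality are from \cite{CR}. Passing to a larger ball goes back to \cite{Na2} and is used in \cite{GZ}. Orthogonal projections were combined with Carleman estimates by Nachman and Street \cite{NS}, who used them to build Green operators for a boundary integral equation. Least squares justified by a Carleman estimate is familiar from quasi-reversibility \cite{KS}. We have not found elsewhere the selection rule \eqref{eq:ls} or our proof of Lemma \ref{lem:apriori}, which needs no Carleman estimate in negative norms.

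Section \ref{sec:reduction} transfers the data to the shell. Section \ref{sec:cgo} proves the a priori estimate and studies $u_\rho$, and Section \ref{sec:reconstruction} recovers $q$ and $\gamma$. The appendix computes $\gamma$ on $\partial\Omega$.

\section{Reduction to a Shell Where $\gamma\equiv1$}\label{sec:reduction}

Proposition \ref{prop:boundary} gives $\gamma|_{\partial\Omega}$, and with it the Lipschitz constant $\ell$ of $\log\gamma|_{\partial\Omega}$. For $x\notin\Omega$ we use a truncation of McShane's extension and define
\begin{equation}\label{eq:extension}
\log\gamma(x)=\bigl(1-\dist(x,\partial\Omega)\bigr)_+\,\min_{y\in\partial\Omega}\bigl(\log\gamma(y)+\ell|x-y|\bigr).
\end{equation}
The right side is a compactly supported Lipschitz function which agrees with $\log\gamma$ on $\partial\Omega$. A segment joining $\Omega$ to its complement meets $\partial\Omega$, so $\log\gamma$ is now Lipschitz on $\R^n$. It is known outside $\Omega$.

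Write $B_r$ for the open ball of radius $r$ about $0$. Fix $R>1$ such that $B_{R-1}$ contains $\bar\Omega$ and the support of $\log\gamma$, and put
\[
B=B_R,\qquad D=B\setminus\bar B_{R-1},\qquad E=B\setminus\bar\Omega.
\]
Fix also $\chi\in C_c^\infty(B)$ with $\chi=1$ near $\bar B_{R-1}$. Let $\Hs$ be the closure in $L^2(D)$ of
\[
\Hs_0=\{u|_D:\ u\in H^1(B),\ \divergence(\gamma\nabla u)=0\text{ in }B\},
\]
and let $\Pi$ be the orthogonal projection of $L^2(D)$ onto $\Hs$.

\begin{theorem}\label{thm:shell}
Let $u\in H^1(B)$ solve $\divergence(\gamma\nabla u)=0$ with $u|_{\partial B}=g$. Then $u|_E$ is the unique minimizer of the known quadratic form
\[
\mathcal E(w)=\int_E\gamma|\nabla w|^2\,dx+\bigl\langle\Lambda_\gamma(w|_{\partial\Omega}),\bar w|_{\partial\Omega}\bigr\rangle
\]
among $w\in H^1(E)$ with $w|_{\partial B}=g$. Consequently $\Pi$ can be computed from $\Lambda_\gamma$.
\end{theorem}

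\begin{proof}
By Dirichlet's principle in $\Omega$, $\mathcal E(w)$ is the minimum of $\int_B\gamma|\nabla\tilde w|^2$ over the extensions $\tilde w\in H^1(B)$ of $w$. Minimizing over $w$ as well gives Dirichlet's principle in $B$, whose only minimizer is $u$.

Now let $g$ run through the monomials, whose span is dense in $H^{1/2}(\partial B)$. The corresponding functions $u|_D$ are known and span a dense subspace of $\Hs$. The Gram--Schmidt process turns them into an orthonormal basis of $\Hs$, which gives $\Pi$.
\end{proof}

\section{Construction of CGO Solutions from an Orthogonal Projection}\label{sec:cgo}

We write $\|\cdot\|$ for the norm of $L^2(\R^n)$, and $\hat f(\xi)=\langle f,e^{-ix\cdot\xi}\rangle$. Put
\[
b=\tfrac12\nabla\log\gamma,\qquad A=\|b\|_{L^\infty},\qquad q=\divergence b+|b|^2 .
\]
Then $q\in H^{-1}(\R^n)$ is supported in $B_{R-1}$, and it multiplies $H^1$ functions according to
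\begin{equation}\label{eq:q}
\langle qv,\phi\rangle=\int\bigl(|b|^2v\phi-b\cdot\nabla(v\phi)\bigr)\,dx.
\end{equation}
Since $\gamma^{1/2}\nabla(\gamma^{-1/2}v)=\nabla v-bv$, we have
\begin{equation}\label{eq:liouville}
\int\nabla v\cdot\nabla\phi\,dx+\langle qv,\phi\rangle=\int\gamma\nabla(\gamma^{-1/2}v)\cdot\nabla(\gamma^{-1/2}\phi)\,dx.
\end{equation}
In other words, $(-\Delta+q)(\gamma^{1/2}u)=-\gamma^{-1/2}\divergence(\gamma\nabla u)$.

Let $\rho\in\C^n$ satisfy $\rho\cdot\rho=0$, and let $\tau=|\re\rho|=|\im\rho|$. Define
\[
P_\rho=-\Delta-2\rho\cdot\nabla,\qquad L_\rho=P_\rho+q=e^{-x\cdot\rho}(-\Delta+q)e^{x\cdot\rho}.
\]
The transpose of $L_\rho$ is $L_{-\rho}$, and $P_\rho$ has symbol $p_\rho(\xi)=|\xi|^2-2i\rho\cdot\xi$. We fix
\[
M=1+36A^2,\qquad N=2(A+2)^2,\qquad\tau_0=\max(4MR,N).
\]
Constants $C$ may depend on $n$, $R$, $A$ and the cutoff functions, but never on $\rho$.

\begin{lemma}\label{lem:carleman}
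Let $\tau\ge\tau_0$. If $v\in H^1(\R^n)$ has compact support in $B_{2R}$ and $L_\rho v\in L^2$, then $\tau\|v\|\le C\|L_\rho v\|$.
\end{lemma}

\begin{proof}
Choose coordinates with $\re\rho=-\tau e_1$, and put $u=\gamma^{-1/2}e^{x\cdot\rho}v$. By \eqref{eq:liouville},
\[
\Delta u+2b\cdot\nabla u=-\gamma^{-1/2}e^{x\cdot\rho}L_\rho v.
\]
Thus $\Delta u\in L^2$, and so $u\in H^2$. Let $\varphi=\tau x_1+Mx_1^2/2$. On $B_{2R}$ the weight $e^\varphi$ is comparable to $|e^{-x\cdot\rho}|$, uniformly in $\rho$. It therefore suffices to prove
\begin{equation}\label{eq:carleman}
\tau\|e^\varphi u\|\le2\|e^\varphi(\Delta u+2b\cdot\nabla u)\|,
\end{equation}
and by density we may take $u\in C_c^\infty(B_{2R})$.

Put $w=e^\varphi u$, $F=e^\varphi\Delta u$ and $\mu=\tau+Mx_1$, so that $\mu\ge\tau/2$ on $B_{2R}$. Then $F=Sw+Qw$, where $S=\Delta+\mu^2$ is symmetric and $Q=-2\mu\partial_1-M$ is antisymmetric. As $[S,Q]=4M(\mu^2-\partial_1^2)$,
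\[
\|F\|^2=\|Sw\|^2+\|Qw\|^2+4M\|\mu w\|^2+4M\|\partial_1w\|^2.
\]
Hence $\|Sw\|\le\|F\|$ and $\tau\|w\|\le2\|\mu w\|\le M^{-1/2}\|F\|$. It follows that
\[
\|\nabla w\|^2=\|\mu w\|^2-\langle Sw,\bar w\rangle\le\Bigl(\frac1{4M}+\frac1{\tau M^{1/2}}\Bigr)\|F\|^2\le\frac{\|F\|^2}{M}.
\]
Since $e^\varphi\nabla u=\nabla w-\mu we_1$, we get $\|2e^\varphi b\cdot\nabla u\|\le3AM^{-1/2}\|F\|\le\frac12\|F\|$. So the right side of \eqref{eq:carleman} is at least $\|F\|$, which is at least $\tau\|w\|$.
\end{proof}

For $\tau\ge\tau_0$ and $s=\pm\frac12$, let $X^s_\rho$ be the space $H^{2s}(\R^n)$ with the norm
\[
\|f\|_{X_\rho^s}^2=(2\pi)^{-n}\int m_\rho(\xi)^{2s}|\hat f(\xi)|^2\,d\xi,\qquad m_\rho=|p_\rho|+N\tau.
\]
Because $m_\rho(-\xi)=m_{-\rho}(\xi)$, the spaces $X_\rho^{s}$ and $X_{-\rho}^{-s}$ are dual under $\langle\cdot,\cdot\rangle$. From $|p_\rho|\ge|\xi|^2-2\tau|\xi|\ge\frac12|\xi|^2-2\tau^2$ we get
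\begin{equation}\label{eq:symbol}
|\xi|^2\le2|p_\rho|+4\tau^2\le\frac{4\tau}{N}\,m_\rho ,
\end{equation}
and therefore
\begin{equation}\label{eq:embedding}
\|w\|\le(N\tau)^{-1/2}\|w\|_{X_\rho^{1/2}},\qquad\|\nabla w\|\le2(\tau/N)^{1/2}\|w\|_{X_\rho^{1/2}}.
\end{equation}
These bounds have two consequences. First, inserting them in \eqref{eq:q} gives, by duality,
\begin{equation}\label{eq:small}
\|qw\|_{X_\rho^{-1/2}}\le\Bigl(\frac{A^2}{N\tau}+\frac{4A}{N}\Bigr)\|w\|_{X_\rho^{1/2}}\le\frac12\|w\|_{X_\rho^{1/2}}.
\end{equation}
Second, for a fixed $\eta\in C_c^\infty(\R^n)$ the commutator $[L_\rho,\eta]w=-(\Delta\eta)w-2\nabla\eta\cdot(\nabla w+\rho w)$ satisfies
\begin{equation}\label{eq:commutator}
\|[L_\rho,\eta]w\|\le C\tau^{1/2}\|w\|_{X_\rho^{1/2}}.
\end{equation}

We come to the main estimate. The idea is to push the symbol $p_\rho$ away from zero by $N\tau$, after which \eqref{eq:small} makes $q$ a small perturbation. The error created by this change lies in $L^2$, where Lemma \ref{lem:carleman} applies.

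\begin{lemma}\label{lem:apriori}
If $\tau\ge\tau_0$ and $v\in H_0^1(B)$ is extended by zero, then
$\|v\|_{X_\rho^{1/2}}\le C\|L_\rho v\|_{X_\rho^{-1/2}}$.
\end{lemma}

\begin{proof}
Let $K$ be the Fourier multiplier with symbol $N\tau\,p_\rho/|p_\rho|$, which is defined almost everywhere. Then $\|Kw\|=N\tau\|w\|$. The symbol of $P_\rho+K$ has modulus $m_\rho$, so $P_\rho+K$ is an isometry of $X_\rho^{1/2}$ onto $X_\rho^{-1/2}$. By \eqref{eq:small}, the operator $T=L_\rho+K$ between these spaces has an inverse of norm at most $2$.

Put $f=L_\rho v$ and $w=T^{-1}f$, so that $L_\rho w=f-Kw$. Take $\eta\in C_c^\infty(B_{2R})$ equal to $1$ near $\bar B$. Then $\eta f=f$, and so
\[
L_\rho(v-\eta w)=\eta Kw-[L_\rho,\eta]w.
\]
By \eqref{eq:embedding} and \eqref{eq:commutator}, the right side has $L^2$ norm at most $C\tau^{1/2}\|w\|_{X_\rho^{1/2}}$. Lemma \ref{lem:carleman} and \eqref{eq:embedding} now give
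\[
\|v\|\le\|v-\eta w\|+\|\eta w\|\le C\tau^{-1/2}\|w\|_{X_\rho^{1/2}}\le C\tau^{-1/2}\|f\|_{X_\rho^{-1/2}}.
\]
Finally $v=T^{-1}(f+Kv)$, and $\|Kv\|_{X_\rho^{-1/2}}\le(N\tau)^{1/2}\|v\|\le C\|f\|_{X_\rho^{-1/2}}$.
\end{proof}

\begin{theorem}\label{thm:cgo}
Let $\rho\in\C^n$ satisfy $\rho\cdot\rho=0$.

(a) Exactly one $u_\rho\in\Hs$ minimizes $\|e^{-x\cdot\rho}u-1\|_{L^2(D)}$ over $u\in\Hs$. It depends continuously on $\rho$ and is given by
\begin{equation}\label{eq:series}
u_\rho=\sum_{j=0}^\infty\bigl(\Pi(1-W)\bigr)^j\,\Pi(We^{x\cdot\rho}),\qquad W(x)=e^{-2R\tau}|e^{-x\cdot\rho}|^2.
\end{equation}

(b) If $\tau\ge\tau_0$, then $\|e^{-x\cdot\rho}u_\rho-1\|_{L^2(D)}\le C\tau^{-1/2}\|q\|_{X_\rho^{-1/2}}$.

(c) If in addition $\rho'\cdot\rho'=0$ and $\rho+\rho'=-ik$ with $k\in\R^n$, then
\[
\Bigl|\int_Du_\rho\,\Delta(\chi e^{x\cdot\rho'})\,dx-\hat q(k)\Bigr|\le C\,\|q\|_{X_\rho^{-1/2}}\,\|e^{-ix\cdot k}q\|_{X_{-\rho}^{-1/2}}.
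\]
\end{theorem}

\begin{proof}
(a) On $D$ we have $e^{-4R\tau}\le W\le1$. The minimizer is the orthogonal projection of $e^{x\cdot\rho}$ onto the closed subspace $\Hs$ in $L^2(D,W\,dx)$, so it exists and is unique. It satisfies $\Pi\bigl(W(u_\rho-e^{x\cdot\rho})\bigr)=0$, that is,
\[
u_\rho-\Pi\bigl((1-W)u_\rho\bigr)=\Pi(We^{x\cdot\rho}).
\]
The operator $\Pi(1-W)$ has norm at most $1-e^{-4R\tau}$. This gives \eqref{eq:series}, with convergence in $L^2(D)$ that is locally uniform in $\rho$.

(b) By Lemma \ref{lem:apriori} for $-\rho$, every $\phi\in H_0^1(B)$ satisfies
\[
|\langle q,\phi\rangle|\le C\|q\|_{X_\rho^{-1/2}}\|L_{-\rho}\phi\|_{X_{-\rho}^{-1/2}}.
\]
The Hahn--Banach theorem gives $\psi$ with $\|\psi\|_{X_\rho^{1/2}}\le C\|q\|_{X_\rho^{-1/2}}$ and $\langle L_{-\rho}\phi,\psi\rangle=-\langle q,\phi\rangle$ for all such $\phi$. This says that $L_\rho(1+\psi)=0$ in $B$. Hence $\gamma^{-1/2}e^{x\cdot\rho}(1+\psi)$ solves the conductivity equation in $B$, and its restriction to $D$ competes with $u_\rho$. So $\|e^{-x\cdot\rho}u_\rho-1\|_{L^2(D)}\le\|\psi\|$, and \eqref{eq:embedding} finishes the proof of (b).

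(c) Let $u\in H^1(B)$ be any solution of the conductivity equation, and write $v=\gamma^{1/2}u=e^{x\cdot\rho}(1+\psi)$. Test $\Delta v=qv$ against $\chi e^{x\cdot\rho'}$. Since $\Delta(\chi e^{x\cdot\rho'})$ is supported in $D$, where $v=u$, we obtain
\begin{equation}\label{eq:identity}
\int_Du\,\Delta(\chi e^{x\cdot\rho'})\,dx=\hat q(k)+\langle e^{-ix\cdot k}q,\chi\psi\rangle.
\end{equation}
Next, $L_\rho\psi=-q$ in $B$, so $L_\rho(\chi\psi)=-q+[L_\rho,\chi]\psi$ in $\R^n$. The commutator has coefficients supported in $D$, and its transpose is $-[L_{-\rho},\chi]$. By \eqref{eq:commutator} and duality,
\[
\|[L_\rho,\chi]\psi\|_{X_\rho^{-1/2}}\le C\tau^{1/2}\|\psi\|_{L^2(D)}.
\]
We apply Lemma \ref{lem:apriori} to $\chi\psi$ and insert the result in \eqref{eq:identity}:
\[
\Bigl|\int_Du\,\Delta(\chi e^{x\cdot\rho'})\,dx-\hat q(k)\Bigr|
\le C\Bigl(\|q\|_{X_\rho^{-1/2}}+\tau^{1/2}\|e^{-x\cdot\rho}u-1\|_{L^2(D)}\Bigr)\|e^{-ix\cdot k}q\|_{X_{-\rho}^{-1/2}}.
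\]
Both sides are continuous functions of $u|_D\in L^2(D)$, so the inequality extends from $\Hs_0$ to $\Hs$. Take $u=u_\rho$ and use (b).
\end{proof}

\section{Reconstruction of $q$ and of the Conductivity $\gamma$}\label{sec:reconstruction}

Fix $k\in\R^n$. As $n\ge3$, there are orthonormal vectors $\theta_1,\theta_2$ orthogonal to $k$. Put $\omega=\theta_1+i\theta_2$ and, for $z\in\C\setminus\{0\}$,
\begin{equation}\label{eq:rho}
\rho(z)=z\omega-\frac{ik}{2}+\frac{|k|^2}{16z}\,\bar\omega.
\end{equation}
From $\omega\cdot\omega=\omega\cdot k=0$ and $\omega\cdot\bar\omega=2$ we see that $\rho(z)\cdot\rho(z)=0$. Clearly $\rho(z)+\rho(-z)=-ik$. The three terms in \eqref{eq:rho} are orthogonal for the Hermitian product, so $\tau=|\rho(z)|/\sqrt2\ge|z|$. Let $\mathbb E_\lambda$ denote the mean over the annulus $\lambda<|z|<2\lambda$ with respect to area.

\begin{theorem}\label{thm:formula}
For every $k\in\R^n$,
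\begin{equation}\label{eq:formula}
\hat q(k)=\lim_{\lambda\to\infty}\mathbb E_\lambda\int_Du_{\rho(z)}\,\Delta\bigl(\chi e^{x\cdot\rho(-z)}\bigr)\,dx.
\end{equation}
Moreover, $\gamma^{1/2}$ is the only solution $v\in H^1(B)$ of
\begin{equation}\label{eq:final}
(-\Delta+q)v=0\quad\text{in }B,\qquad v|_{\partial B}=1.
\end{equation}
\end{theorem}

The proof needs the following averaging lemma.

\begin{lemma}\label{lem:average}
For $f\in H^{-1}(\R^n)$ and either sign, $\mathbb E_\lambda\|f\|^2_{X^{-1/2}_{\pm\rho(z)}}\to0$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
We first show that $\mathbb E_\lambda|1-cz|^{-1}\le16$ for every $c\in\C$. Put $r=2\lambda|c|$. If $r\le\frac12$, the integrand is at most $2$. Otherwise $t=cz$ ranges over an annulus of area $\frac34\pi r^2$ contained in the disc $|t-1|<3r$. The integral of $|1-t|^{-1}$ over this disc is $6\pi r$, so the mean is at most $8/r\le16$.

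Let $\lambda\ge\max(\tau_0,|k|)$ and write $m=m_{\pm\rho(z)}(\xi)$. On the annulus $|\rho(z)-z\omega|\le|k|$, and \eqref{eq:symbol} implies $|\xi|\le2m$. Hence
\[
\bigl||\xi|^2\mp2iz\,\omega\cdot\xi\bigr|\le|p_{\pm\rho(z)}(\xi)|+2|k||\xi|\le(1+4|k|)\,m.
\]
Taking $c=\pm2i\,\omega\cdot\xi/|\xi|^2$, we get $\mathbb E_\lambda m^{-1}\le16(1+4|k|)|\xi|^{-2}$ for $\xi\ne0$. Also $m\ge\lambda$. Therefore
\[
\mathbb E_\lambda\|f\|^2_{X^{-1/2}_{\pm\rho(z)}}\le C(1+|k|)\int\frac{|\hat f(\xi)|^2}{\lambda+|\xi|^2}\,d\xi,
\]
which tends to zero by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:formula} and \ref{thm:main}]
The integral in \eqref{eq:formula} is continuous in $z$ by Theorem \ref{thm:cgo}(a). For $\lambda\ge\tau_0$, Theorem \ref{thm:cgo}(c) and the Cauchy--Schwarz inequality show that its mean differs from $\hat q(k)$ by at most
\[
C\Bigl(\mathbb E_\lambda\|q\|^2_{X^{-1/2}_{\rho(z)}}\Bigr)^{1/2}\Bigl(\mathbb E_\lambda\|e^{-ix\cdot k}q\|^2_{X^{-1/2}_{-\rho(z)}}\Bigr)^{1/2}.
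\]
Both $q$ and $e^{-ix\cdot k}q$ lie in $H^{-1}(\R^n)$, so Lemma \ref{lem:average} proves \eqref{eq:formula}.

By \eqref{eq:liouville}, $v$ solves \eqref{eq:final} exactly when $\gamma^{-1/2}v$ solves the conductivity equation in $B$ with boundary value $1$. This happens exactly when $\gamma^{-1/2}v\equiv1$, and Theorem \ref{thm:formula} is proved.

By Theorem \ref{thm:shell} and \eqref{eq:series}, the right side of \eqref{eq:formula} is computed from $\Lambda_\gamma$. Fourier inversion gives $q\in H^{-1}(\R^n)$, and hence the weak form of \eqref{eq:final}, since $\langle qv,\phi\rangle=\langle q,v\phi\rangle$ for $\phi\in C_c^\infty(B)$. This linear problem is coercive by \eqref{eq:liouville}, and the square of its solution is $\gamma$. Theorem \ref{thm:main} follows.
\end{proof}

\appendix
\section{Appendix. Recovering a Continuous Conductivity at the Boundary}

The values of $\gamma$ on $\partial\Omega$ could be taken from \cite{Br2}. To keep the paper self-contained we include a short argument with singular harmonic functions. The idea is Alessandrini's \cite{Al}; see also \cite[Proposition 2.7]{CJLT2}.

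\begin{proposition}\label{prop:boundary}
Let $\gamma$ be continuous and positive on $\bar\Omega$, let $x_0\in\partial\Omega$, and choose points $y_j\notin\bar\Omega$ with $y_j\to x_0$. Put $h_j(x)=c_j|x-y_j|^{2-n}$, where $c_j>0$ is fixed by $\|\nabla h_j\|_{L^2(\Omega)}=1$. Then
\begin{equation}\label{eq:boundary}
\gamma(x_0)=\lim_{j\to\infty}\bigl\langle\Lambda_\gamma(h_j|_{\partial\Omega}),h_j|_{\partial\Omega}\bigr\rangle.
\end{equation}
\end{proposition}

\begin{proof}
The domain contains a truncated open cone with vertex $x_0$, so $\int_\Omega|x-x_0|^{2-2n}dx=\infty$. By Fatou's lemma $c_j\to0$. Thus $\nabla h_j\to0$ uniformly outside each neighbourhood of $x_0$, and the continuity of $\gamma$ gives
\[
\varepsilon_j:=\|(\gamma-\gamma(x_0))\nabla h_j\|_{L^2(\Omega)}\to0.
\]
Let $u_j$ solve the conductivity equation in $\Omega$ with the boundary values of $h_j$. Dirichlet's principle gives $\|\nabla u_j\|^2_{L^2(\Omega)}\le\max\gamma/\min\gamma$. Since $h_j$ is harmonic and $u_j-h_j\in H_0^1(\Omega)$, we have $\int_\Omega\nabla u_j\cdot\nabla h_j\,dx=1$. Therefore
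\[
\bigl\langle\Lambda_\gamma(h_j|_{\partial\Omega}),h_j|_{\partial\Omega}\bigr\rangle-\gamma(x_0)=\int_\Omega(\gamma-\gamma(x_0))\nabla u_j\cdot\nabla h_j\,dx=O(\varepsilon_j).\qedhere
\]
\end{proof}

\end{document}
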